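\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bX}{{\bs X}}
\newcommand{\bL}{{\bs L}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\bSpec}{\mathbf{Spec}}
\DeclareMathOperator{\DR}{DR}

\begin{document}
\title{A short proof of the Lagrangian Neighbourhood Theorem for shifted symplectic derived schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
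\maketitle

\begin{abstract}
Joyce and Safronov \cite{JoSa} showed that for $k<0$, a Lagrangian in a $k$-shifted symplectic derived scheme $\bX$ is locally given by a generating function, relative to any `Darboux form' chart on $\bX$ in the sense of Brav, Bussi and Joyce \cite{BBJ}.

We give a short proof of their full statement, including the Zariski local models, their minimality, and the comparison of Lagrangian structures. All residues of $k$ modulo $4$ are handled together. The proof keeps track of one identity between the Lagrangian structure and the Liouville form, and obtains the equations of the local model by contracting it with the differential.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Shifted symplectic structures on derived schemes and stacks, and Lagrangians for them, were introduced by Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}. When the shift $k$ is negative they have explicit local models. By the Darboux Theorems of Brav, Bussi and Joyce \cite{BBJ} and Bouaziz and Grojnowski \cite{BoGr}, a $k$-shifted symplectic derived scheme $\bX$ is locally a twisted shifted cotangent bundle $\bSpec A\to\bSpec A_+$, apart from a quadratic term when $k\equiv2\bmod4$.

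The Lagrangian Neighbourhood Theorem of Joyce and Safronov \cite[Th.~3.7]{JoSa} describes a Lagrangian $\bL\to\bX$ over such a chart. It is locally given by a morphism of cdgas $\al:A\to B$, where both $\al$ and the differential of $B$ are expressed through the derivatives of one function $\Psi\in B^k$. For $k=-1$ this is the local model behind recent work on Lagrangian classes, such as that of Choa and Oh \cite{ChOh}.

The proof in \cite{JoSa} is a long calculation in coordinates. A second approach is due to Park \cite{Park}, who constructs pushforwards of `locked' symplectic fibrations, uses a tower of them to prove an \'etale local structure theorem over $\mathbb C$ which also covers stacks, and recovers the Lagrangian Neighbourhood Theorem from it \cite[Cor.~A, Th.~B, Rem.~4.1.7]{Park}. Karpov \cite{Karp} proves a related Darboux Theorem for analytic families with shift $-2$.

Here we prove the theorem in its original form, Theorem \ref{main} below, assuming only foundational facts about cdgas and cotangent complexes. The symplectic form on $\bSpec A$ has a primitive $\theta=\la-\Phi_+$ for the total differential $D$, where $\la$ is the Liouville form and $\Phi_+$ the twist. After a homotopy, the Lagrangian structure $h$ satisfies
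\begin{equation}
h=\al(\theta)+D(\Xi+\psi)
\label{key}
\end{equation}
for a function $\Xi$ and a $1$-form $\psi$. Linear algebra makes $h$ standard along the fibres of $\bSpec B\to\bSpec A_+$, and translating $\al$ along the cotangent fibres removes what is left. Contracting \eqref{key} with the differential then gives all the equations.

This general plan, and the choice of fibre coordinates, come from \cite{JoSa} and \cite{BBJ}. The savings are as follows.
\begin{itemize}
\item A morphism of $A_+$-algebras out of $A$ is determined by the image of $\la$. So the homotopy checked term by term in \cite[\S4.5]{JoSa} becomes the formula \eqref{htpy}.
\item Cartan's formula replaces the computation of \cite[\S4.4]{JoSa}. We apply it after the homotopy, so we never have to check that some formula defines a differential, a cdga morphism or a Lagrangian structure, as is done in \cite[\S3.2]{JoSa}.
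\item The value of $k$ modulo $4$ enters only through the normal form of one matrix. No separate arguments as in \cite[\S4.6--\S4.7]{JoSa} are needed.
\item Flatness of completion takes the place of the theorems on cyclic homology used in \cite[\S4.2]{JoSa}, and the minimal model $B$ is obtained by a single cancellation.
\end{itemize}

Several other ideas are borrowed. The primitive $\theta$ appears in \cite{BoGr,JoSa}. The use of Cartan calculus to find Hamiltonians on graded manifolds is standard, see Roytenberg \cite{Royt}, and our equation \eqref{ham} has the form of the basic equation of the BV--BFV formalism of Cattaneo, Mnev and Reshetikhin \cite[\S3.1]{CMR}. That a Lagrangian in a twisted cotangent bundle is symplectic relative to the base, which we use at one point of $\bL$, is developed in general in \cite{Park}. Lemma \ref{poin} is a special case of the comparison of derived and algebraic de Rham cohomology \cite{FeTs,Emma,Bhat}, which we prove directly. Section \ref{s41} uses Tate's resolutions \cite{Tate} and Sullivan's cancellation of contractible pairs \cite{Sull}.

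Section \ref{s2} fixes notation and lists the facts we assume. The results are stated in \S\ref{s3} and proved in \S\ref{s4}.
\medskip

\noindent{\bf Conventions.} The ground field $\K$ is algebraically closed of characteristic zero. Derived schemes are locally finitely presented over $\K$, and points are $\K$-points. Cdgas lie in degrees $\le0$, except for de Rham algebras and path objects. We write $|z|$ for the degree of $z$. Signs agree with \cite{JoSa}.

\section{Background material}
\label{s2}

\subsection{Standard form cdgas}
\label{s21}

\begin{dfn}
A cdga $(B,d)$ is of {\it standard form\/} if $B^0$ is a smooth $\K$-algebra with $\Om^1_{B^0}$ free, and $B$ is free as a graded $B^0$-algebra on finitely many generators of negative degree. Such generators, together with \'etale coordinates on $\Spec B^0$, are called {\it coordinates\/} on $B$. Their de Rham differentials $\de z$ form a basis of $\Om^1_B$, which is a model for the cotangent complex $\LL_B$ \cite[\S2.3]{BBJ}. Partial derivatives are defined by $\de f=\sum_z\de z\,\pd f/\pd z$.

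A point $q$ of $\bSpec B$ is a cdga morphism $B\to\K$, and we put $M|_q=M\otimes_B\K$. To {\it localize\/} is to invert an element of $B^0$ which is nonzero at $q$.

Let $C\to B$ be a morphism of standard form cdgas, and $x_a$ coordinates on $C$. If their images, also written $x_a$, extend to coordinates $x_a,z_b$ on $B$, we call the $z_b$ {\it fibre coordinates}. Then $C^0\to B^0$ is smooth, and $C\to B$ is a {\it submersion\/} in the sense of \cite[Def.~3.1]{JoSa}. It is {\it minimal at\/} $q$ if the complex $\Om^1_{B/C}|_q$ has zero differential.
\end{dfn}

\begin{rem}
\label{coord}
Homogeneous elements whose de Rham differentials form a basis of $\Om^1_B|_q$ become coordinates after localizing. In degree $0$ this is the Jacobian criterion. In degree $i<0$, the new elements are obtained from the old generators of degree $i$ by a matrix over $B^0$ which is invertible at $q$, up to polynomials in generators of higher degree. Invert the determinants and solve by descending induction on $i$.
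\end{rem}

\subsection{Derived schemes}
\label{s22}

We assume three general facts.
\begin{itemize}
\item[(F1)] Affine derived schemes over $\bSpec C$ are modelled by the model category of cdgas under $C$. All its objects are fibrant, and those which are free as graded $C$-algebras are cofibrant \cite{ToVe}.
\item[(F2)] If $\bSpec R$ is finitely presented, then $H^0(R)$ is a finitely generated $\K$-algebra, each $H^i(R)$ is a finite $H^0(R)$-module, and $\LL_R$ is perfect \cite[Prop.~7.2.4.31, Th.~7.4.3.18]{Luri}.
\item[(F3)] A cdga morphism $R\to R'$ which is an isomorphism on $H^0$ and has $\LL_{R'/R}\simeq0$ is a quasi-isomorphism \cite[Cor.~7.4.3.4]{Luri}.
\end{itemize}

\subsection{Shifted symplectic forms and Lagrangians}
\label{s23}

We recall what the definitions of \cite{PTVV} say for standard form cdgas; see also \cite[\S5]{BBJ}. Put $\DR(B)=\prod_{n\ge0}\Lambda^n\Om^1_B[-n]$. An $n$-form of internal degree $i$ has {\it total degree\/} $n+i$, and signs are governed by total degree. The derivations $d,\de$ anticommute, and $D=d+\de$. Write $F^2\DR(B)$ for the subcomplex with $n\ge2$.

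\begin{dfn}
\label{lag}
A {\it $k$-shifted symplectic form\/} on $\bSpec A$ is a $D$-cocycle $\om\in F^2\DR(A)$ of total degree $k+2$ whose $2$-form part gives a quasi-isomorphism $T_A\to\Om^1_A[k]$, where $T_A=(\Om^1_A)^\vee$.

An {\it isotropic structure\/} on $\al:A\to B$ is an element $h\in F^2\DR(B)$ of total degree $k+1$ with $Dh=\al(\om)$. Its $2$-form part is a nullhomotopy of the composite $T_B\to T_A\otimes_AB\to\Om^1_B[k]$. These two maps and the nullhomotopy define a total complex
\begin{equation}
T_B\oplus(T_A\otimes_AB)[-1]\oplus\Om^1_B[k-2],
\label{tot}
\end{equation}
and $h$ is {\it Lagrangian\/} if \eqref{tot} is acyclic.
\end{dfn}

\begin{dfn}
\label{homot}
Let $B[s,t]=B\otimes\K[s,t]$, where $|s|=0$ and $ds=t$, and set $\de s=\de t=0$. A {\it homotopy\/} from $(\al_0,h_0)$ to $(\al_1,h_1)$ is a cdga morphism $H:A\to B[s,t]$ and an element $\tilde h\in F^2\DR(B)[s,t]$ with $D\tilde h=H(\om)$, restricting to $(\al_i,h_i)$ at $s=i$, $t=0$. Thus $H$ is a path of morphisms, $H(\om)$ is the induced path of closed $2$-forms, and $\tilde h$ is a path of isotropic structures over it. For example, if $\rho\in F^2\DR(B)$ has total degree $k$, then $H=\al$ and $\tilde h=h-D(s\rho)$ give a homotopy from $(\al,h)$ to $(\al,h-D\rho)$.
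\end{dfn}

\subsection{`Darboux form' local models}
\label{s24}

The next definition is that of \cite[\S2.5]{JoSa}, after \cite{BBJ}.

\begin{dfn}
\label{darb}
Let $k<0$. We say $A,\om$ are in {\it Darboux form\/} if $A$ is a standard form cdga with coordinates $x_a,y_a$, where $k/2\le|x_a|\le0$ and $|y_a|=k-|x_a|$, and for some $\Phi\in A^{k+1}$ we have
\begin{gather}
\om=\sum_a\de x_a\,\de y_a,\qquad
dx_a=(-1)^{(|x_a|+1)(k+1)}\frac{\pd\Phi}{\pd y_a},\qquad
dy_a=\frac{\pd\Phi}{\pd x_a},
\label{dA}\\
\sum_a\frac{\pd\Phi}{\pd x_a}\,\frac{\pd\Phi}{\pd y_a}=0.
\label{cmeA}
\end{gather}
If $k=-1$, it is also required that $\Phi\in A^0$ vanish at every point of $\bSpec A$.

Let $A_+\subseteq A$ be generated by $A^0$ and the $x_a$. Since $|y_a|\le k/2$, we can write $\Phi=\Phi_++\sum_a\Phi_ay_a$ with $\Phi_+,\Phi_a\in A_+$. Then $dx_a=(-1)^{|x_a|+1}\Phi_a$, so $A_+$ is a sub-cdga.
\end{dfn}

\section{The main results}
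\label{s3}

\subsection{Minimal models for morphisms}
\label{s31}

The following version of \cite[Th.~3.2]{JoSa} is proved in \S\ref{s41}.

\begin{prop}
\label{minmod}
Let $C$ be a standard form cdga with coordinates $x_a$, let $C\to R$ be a cdga morphism with $\bSpec R$ finitely presented, and let $q\in\bSpec R$. After localizing, $R$ is equivalent as a $C$-algebra to a standard form cdga $B$ which has fibre coordinates over $C$, with $C\to B$ minimal at $q$.
\end{prop}

\subsection{`Lagrangian Darboux form' local models}
\label{s32}

We combine \cite[Ex.~3.3 and 3.5]{JoSa} in one definition. Our $c_j$ are called $q_j$ there.

\begin{dfn}
\label{ldf}
Let $A,\om$ be in Darboux form, and put $r=(k-1)/2$. Let $\al:A\to B$ be a morphism of standard form cdgas with a Lagrangian structure $h$. Suppose $B$ has fibre coordinates $u_b,v_b,w_j$ over $A_+$ with
\[
r\le|u_b|\le0,\qquad|v_b|=k-1-|u_b|,\qquad|w_j|=r.
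\]
If $k\not\equiv3\bmod4$ there are to be no $w_j$, and if $k\equiv3\bmod4$ we require $|u_b|>r$. Suppose also that there are units $c_j\in B^0$ and a function $\Psi\in B^k$ with
\begin{gather}
h=\sum_b\de u_b\,\de v_b+\sum_j\de(c_jw_j)\,\de w_j,
\label{hst}\\
\begin{aligned}
du_b&=(-1)^{(|u_b|+1)k}\frac{\pd\Psi}{\pd v_b},\qquad&
dv_b&=\nabla_{u_b}\Psi,\\
dw_j&=\frac1{2c_j}\frac{\pd\Psi}{\pd w_j},&
\al(y_a)&=(-1)^{|x_a|+1}\nabla_{x_a}\Psi,
\end{aligned}
\label{dB}\\
\sum_b\frac{\pd\Psi}{\pd u_b}\,\frac{\pd\Psi}{\pd v_b}
+\sum_j\frac1{4c_j}\Bigl(\frac{\pd\Psi}{\pd w_j}\Bigr)^2+\al(\Phi)=0.
\label{cmeB}
\end{gather}
Here $\nabla_z=\frac{\pd}{\pd z}-\sum_j\frac{w_j}{2c_j}\frac{\pd c_j}{\pd z}\frac{\pd}{\pd w_j}$, which is just $\frac{\pd}{\pd z}$ if $|z|<0$ or if all $c_j=1$.

We then say that $A,\om,B,\al,h$ are in {\it Lagrangian Darboux form\/} if $k\not\equiv3\bmod4$, and in {\it weak Lagrangian Darboux form\/} if $k\equiv3\bmod4$. A weak form with all $c_j=1$ is called {\it strong}.
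\end{dfn}

\subsection{The Lagrangian Neighbourhood Theorem}
\label{s33}

The main theorem is proved in \S\ref{s42}--\S\ref{s46}.

\begin{thm}[Joyce--Safronov]
\label{main}
Let $(\bX,\om_\bX)$ be a $k$-shifted symplectic derived scheme with $k<0$, let $\bs f:\bL\to\bX$ have a Lagrangian structure $h_\bL$, and let $l\in\bL$. Let $A,\om$ be in Darboux form, and let $\bs i:\bSpec A\to\bX$ be \'etale, with a homotopy $\om\sim\bs i^*(\om_\bX)$ and a point $p$ such that $\bs i(p)=\bs f(l)$. No minimality is assumed of $A$.

Then there are a morphism $\al:A\to B$ of standard form cdgas, a Lagrangian structure $h$ on $\al$, a point $q\in\bSpec B$ over $p$, and an \'etale morphism $\bs j:\bSpec B\to\bL$ with $\bs j(q)=l$, such that:
\begin{itemize}
\item[{\bf(a)}] $\al|_{A_+}:A_+\to B$ is a submersion minimal at $q$.
\item[{\bf(b)}] The square
\[
\xymatrix@C=50pt@R=16pt{\bSpec B\ar[r]^{\bs j}\ar[d]_{\bSpec\al}&\bL\ar[d]^{\bs f}\\
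\bSpec A\ar[r]^{\bs i}&\bX}
\]
commutes up to a homotopy which, together with $\om\sim\bs i^*(\om_\bX)$, carries $\bs j^*(h_\bL)$ to an isotropic structure homotopic to $h$.
\item[{\bf(c)}] $A,\om,B,\al,h$ are in Lagrangian Darboux form if $k\not\equiv3\bmod4$, and in weak Lagrangian Darboux form if $k\equiv3\bmod4$.
\end{itemize}
If $\bs i$ is a Zariski open inclusion, $\bs j$ can be taken to be one. Alternatively, if $k\equiv3\bmod4$, we can obtain strong Lagrangian Darboux form with $\bs j$ \'etale.
\end{thm}

\section{Proofs of the main results}
\label{s4}

\subsection{Proof of Proposition \ref{minmod}}
\label{s41}

Choose a Tate resolution $S=C[P]\to R$. That is, adjoin to $C$ variables of degree $0$ mapping to generators of $H^0(R)$, and then variables of degrees $-1,-2,\ldots$ in turn to kill the top cohomology of the cone of the map to $R$. By (F2), and as $S^0$ is Noetherian, the graded vector space $P$ of variables can be taken finite-dimensional in each degree.

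Identify $P$ with the complex $\Om^1_{S/C}|_q$ by $\de$, and call its differential $\pd$. Thus $\de(dz)|_q=-\pd z$ for $z\in P$. Choose a graded splitting $P=V\oplus W\oplus\pd W$, with $\pd$ zero on $V$ and injective on $W$. As $\LL_{R/C}$ is perfect, $V$ lies in degrees $\ge-N$ for some $N\ge1$. Put
\[
W'=W^{\ge-N-1},\qquad P'=V\oplus W'\oplus\pd W'=P^{\ge-N}\oplus W^{-N-1}.
\]
The subalgebra $S'=C[P']$ agrees with $S$ in degrees $\ge-N$. So it is a sub-cdga, of standard form, with $H^0(S')=H^0(S)$.

By Remark \ref{coord}, after localizing, bases of $V$, $W'$ and $dW'$ together form fibre coordinates on $S'$. Hence
\[
B=S'/(W',dW')
\]
is a standard form cdga, a basis of $V$ gives fibre coordinates on it, and $\Om^1_{B/C}|_q=V$ has zero differential. Also $H^0(B)=H^0(S')$, because $W^0=0$.

The morphisms $S\leftarrow S'\to B$ induce the quasi-isomorphisms $P\leftarrow P'\to V$. So the perfect complexes $\LL_{S/S'}$ and $\LL_{B/S'}$ have zero fibre at $q$, and vanish after localizing. By (F3) we then have $R\simeq S\simeq S'\simeq B$.\qed

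\subsection{Two lemmas on the de Rham complex}
\label{s42}

\begin{lem}
\label{poin}
Let $B$ be a standard form cdga with coordinates, and $\gamma\in\DR(B)$ a $D$-cocycle of total degree $m\le0$. If $m=0$, assume that the $0$-form part of $\gamma$ vanishes at every point of $\bSpec B$. Then $\gamma$ is $D$-exact.
\end{lem}

\begin{proof}
Let $z$ run over the coordinates of negative degree, and let $\xi_j$ be those of degree $-1$. Put $\tau_j=\de\xi_j$, let $I\subseteq B^0$ be the ideal generated by the $d\xi_j$, and let $\hat B^0$ be the $I$-adic completion.

Consider $E=B^0[z,\de z]$, the uncompleted de Rham algebra of $B$ over $B^0$. As $Dz=\de z+dz$ with $dz\in B$, it is also free over $B^0$ on the $z$ and $Dz$. So its only cohomology is $B^0[\tau]/(\tau_j+d\xi_j)$, in degree $0$. All generators other than the $\tau_j$ have negative total degree. Hence $E$ is a complex of finite free modules over $E^0=B^0[\tau]$, and its completion with respect to form degree is $\hat E=E\otimes_{B^0[\tau]}B^0[[\tau]]$. As $B^0[[\tau]]$ is flat over $B^0[\tau]$, the only cohomology of $\hat E$ is
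\[
H^0(\hat E)=B^0[[\tau]]/(\tau_j+d\xi_j)=\hat B^0;
\]
see \cite[Th.~8.8 and 8.12]{Mats} for the flatness and the last equality.

The powers of the ideal generated by $\Om^1_{B^0}$ form a finite filtration of $\DR(B)$. Its zeroth quotient is $\hat E$, and its $n$th quotient is a sum of copies of $\hat E[-n]$. So $H^m(\DR(B))=0$ for $m<0$, and $H^0(\DR(B))$ injects into $\hat B^0$.

Now let $m=0$, and let $g\in\hat B^0$ be the image of $\gamma$. It is obtained by setting $z=Dz=0$, which defines a map of complexes $\DR(B)\to(\Om^*_{B^0}\otimes_{B^0}\hat B^0,\de)$. So $\de g=0$. Modulo $I$, $g$ is the $0$-form part of $\gamma$. Hence the Taylor series of $g$ at each point of $\Spec B^0/I$ has no constant term and zero derivative, and so vanishes. By Krull's intersection theorem $g$ is zero in every $B^0/I^n$, so $g=0$.
\end{proof}

Next we define two operations on finite sums of forms over a cdga. Both preserve total degree and commute with cdga morphisms. They are the derivation $\iota$ and the algebra morphism $\epsilon$ given, for functions $f$, by
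\[
\iota(f)=0,\quad\iota(\de f)=df,\qquad\quad\epsilon(f)=f,\quad\epsilon(\de f)=-df.
\]
Checking on the generators $f$ and $\de f$ gives Cartan's formula and a companion:
\begin{equation}
d=\iota\de-\de\iota,\qquad\epsilon D=0.
\label{cartan}
\end{equation}

\begin{lem}
\label{liou}
Let $A,\om$ be in Darboux form. Put $\la=\sum_a(-1)^{|x_a|+1}\de x_a\,y_a$ and $\theta=\la-\Phi_+$. Then
\[
d\la=\de\Phi_+,\qquad D\theta=\om,\qquad\epsilon(\theta)=-\Phi.
\]
\end{lem}

\begin{proof}
We have $\de\la=\om$ and $\iota\la=\sum_a\Phi_ay_a=\Phi-\Phi_+$, and \eqref{dA} says that $\iota\om=\de\Phi$. So $d\la=\iota\om-\de\iota\la=\de\Phi_+$, and $D\theta=\om-d\Phi_+$. Applying $\epsilon$ gives $d\Phi_+=\epsilon(\om)=\sum_adx_a\,dy_a$, which is zero by \eqref{cmeA}. Finally $\epsilon(\theta)=-\iota\la-\Phi_+=-\Phi$.
\end{proof}

\subsection{Beginning the proof of Theorem \ref{main}}
\label{s43}

Choose an affine open neighbourhood $\bSpec R$ of the point $(l,p)$ in $\bL\times_\bX\bSpec A$. By (F1) we may take $R$ to be a cdga under $A$. Proposition \ref{minmod}, applied to $A_+\to R$, gives $B$ and $q$ as in (a). Since $A$ is cofibrant under $A_+$, the composite $A\to R\simeq B$ is represented by a morphism of $A_+$-algebras $\al:A\to B$.

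Let $\bs j:\bSpec B\to\bL$ be the projection. It is \'etale, and is an open inclusion if $\bs i$ is. Pulling back $h_\bL$ gives an isotropic structure $h$ on $\al$ satisfying (b), which is Lagrangian because $\bs i$ and $\bs j$ are \'etale.

It remains to arrange (c). To do so we will localize $B$, pass to an \'etale cover for the strong form, and change $(\al,h)$ by homotopies as in Definition \ref{homot} which are constant on $A_+$. These operations preserve (a), (b) and the Lagrangian condition.

By Lemma \ref{liou}, $h-\al(\theta)$ is a $D$-cocycle of total degree $k+1\le0$. When $k=-1$ its $0$-form part is $\al(\Phi)$, which vanishes at all points of $\bSpec B$ by Definition \ref{darb}. So Lemma \ref{poin} gives
\[
h-\al(\theta)=D(\Xi+\psi+\rho),\qquad\Xi\in B^k,\quad\psi\in(\Om^1_B)^{k-1},\quad\rho\in F^2\DR(B).
\]
Replace $h$ by $h-D\rho$. Then \eqref{key} holds. As $h\in F^2\DR(B)$, equation \eqref{key} implies that $h$ is the $2$-form $\de\psi$.

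\subsection{Choosing fibre coordinates}
\label{s44}

Put $V=\Om^1_{B/A_+}|_q$. We first show that $h$ induces an isomorphism
\begin{equation}
V^\vee\xrightarrow{\ \cong\ }V[k-1].
\label{nd}
\end{equation}
The fibre $M$ of \eqref{tot} at $q$ is acyclic. The kernels of the maps from $T_B|_q$ and $T_A|_p$ onto $T_{A_+}|_p$ are $V^\vee$ and $\langle\pd/\pd y_a\rangle$. So, omitting shifts, $M$ has subcomplexes
\[
M_1=0\oplus\langle\pd/\pd y_a\rangle\oplus\langle\de x_a\rangle
\ \subseteq\
M_2=V^\vee\oplus\langle\pd/\pd y_a\rangle\oplus\Om^1_B|_q.
\]
Here $M_1$ is the cone of the isomorphism $\pd/\pd y_a\mapsto\pm\de x_a$ given by $\om$, and $M/M_2$ is the cone of the identity of $T_{A_+}|_p$. Hence $M_2/M_1$ is acyclic. This is the cone of \eqref{nd}, and $V$ has zero differential by (a), so \eqref{nd} is an isomorphism.

Name the fibre coordinates $u_b$, $w_j$ or $v_b$ according as their degree is greater than, equal to or less than $r=(k-1)/2$. By \eqref{nd} there are as many $u_b$ as $v_b$. Since $h$ has internal degree $2r$,
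\begin{equation}
h\equiv\sum_{i,j}c_{ij}\,\de w_i\,\de w_j\quad\text{modulo the $\de x_a$ and $\de u_b$,}
\label{mid}
\end{equation}
with $c_{ij}\in B^0$. We take $(c_{ij})$ symmetric if $r$ is odd and antisymmetric if $r$ is even. By \eqref{nd} it is invertible at $q$. We put it in normal form over the local ring at $q$, by localizing and making a $B^0$-linear change of the $w_j$.
\begin{itemize}
\item If $k$ is even, there are no $w_j$.
\item If $k\equiv1\bmod4$, a symplectic basis turns \eqref{mid} into $\sum_{j=1}^n\de w_j\,\de w_{n+j}$. We count $w_1,\ldots,w_n$ among the $u_b$ and the others among the $v_b$, so that no $w_j$ remain.
\item If $k\equiv3\bmod4$, an orthogonal basis turns \eqref{mid} into $\sum_jc_j\,\de w_j\,\de w_j$ with units $c_j$. For the strong form, we also adjoin square roots of the $c_j$ to $B^0$, lift $q$, and rescale the $w_j$ so that $c_j=1$. This \'etale cover preserves $V$ and \eqref{key}.
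\end{itemize}

From now on all cases are alike. Let $C\subseteq B$ be the graded subalgebra generated by $B^0$, the $x_a$ and the $u_b$. The image of $\psi-\sum_jc_jw_j\,\de w_j$ in $\Om^1_{B/C}$ is $\de$-closed. So it is $\de$-exact, by the Poincar\'e Lemma for the free graded algebra $B=C[v_b,w_j]$. That is,
\[
\psi=\de g+\sum_b(-1)^{|u_b|+1}\de u_b\,v_b'+\sum_jc_jw_j\,\de w_j+\sigma,
\qquad\sigma=\sum_a\de x_a\,\sigma_a,
\]
for homogeneous $g,v_b',\sigma_a\in B$ with $|v_b'|=k-1-|u_b|$. Applying $\de$ gives
\begin{equation}
h=\sum_b\de u_b\,\de v'_b+\sum_j\de(c_jw_j)\,\de w_j+\de\sigma.
\label{almost}
\end{equation}
Thus the image of \eqref{nd} lies in the span of the $\de u_b,\de v_b',\de w_j$. These therefore span $V$, and by counting they form a basis. By Remark \ref{coord}, after localizing we may use the $v_b'$ as fibre coordinates in place of the $v_b$, and we drop the primes.

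\subsection{Removing the term $\de\sigma$}
\label{s45}

The $1$-forms $\sum_a\de x_a\,f_a$ with $f_a\in B[s,t]$ make up a free $B[s,t]$-module, which is preserved by $d$ because $A_+$ is a cdga. It contains $\al(\la)$ and $s\sigma$. So we can define a morphism of graded $A_+$-algebras $H:A\to B[s,t]$, and a $2$-form $\tilde h$, by
\begin{equation}
H(\la)=\al(\la)+d(s\sigma),\qquad\tilde h=h-\de(s\sigma),
\label{htpy}
\end{equation}
where $H(y_a)$ is read off from the coefficient of $\de x_a$.

By Lemma \ref{liou}, both $dH(\la)=d\al(\la)$ and $H(d\la)$ equal $\al(\de\Phi_+)$. As $H$ commutes with $d$ on $A_+$, this gives
\[
0=dH(\la)-H(d\la)=\sum_a\de x_a\,\bigl(dH(y_a)-H(dy_a)\bigr).
\]
So $H$ is a cdga morphism. From \eqref{key} and \eqref{htpy} we get
\[
\tilde h=H(\theta)+D(\Xi+\psi-s\sigma),
\]
and hence $D\tilde h=H(\om)$. Thus $(H,\tilde h)$ is a homotopy starting at $(\al,h)$ and constant on $A_+$. Replace $(\al,h)$ by its other end, and $\psi$ by $\psi-\sigma$. Then \eqref{key} still holds, and by \eqref{almost} the new $h$ is \eqref{hst}.

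\subsection{Determining the equations}
\label{s46}

The $1$-form part of \eqref{key} is $\al(\la)+\de\Xi+d\psi=0$. By \eqref{cartan} we have $d\psi=\iota h-\de\iota\psi$. So the function $\Psi=\iota\psi-\Xi\in B^k$ satisfies
\begin{equation}
\de\Psi=\al(\la)+\iota h.
\label{ham}
\end{equation}
By \eqref{hst}, and since $dc_j=0$, the right hand side is
\begin{align*}
\sum_a(-1)^{|x_a|+1}\de x_a\,\al(y_a)
&+\sum_b\bigl(\de u_b\,dv_b+(-1)^{(|u_b|+1)k}\de v_b\,du_b\bigr)\\
&+\sum_j\bigl(2c_j\,\de w_j\,dw_j+\de c_j\,w_j\,dw_j\bigr).
\end{align*}
The coefficients of $\de v_b$ and $\de w_j$ in \eqref{ham} give the formulae for $du_b$ and $dw_j$ in \eqref{dB}. The coefficients of $\de u_b$ and $\de x_a$ then give those for $dv_b$ and $\al(y_a)$, with the terms in $\de c_j$ producing the correction in $\nabla$.

Finally, apply $\epsilon$ to \eqref{key}. By \eqref{cartan} and Lemma \ref{liou} we get $\epsilon(h)=-\al(\Phi)$, that is,
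\[
\sum_bdu_b\,dv_b+\sum_jc_j(dw_j)^2+\al(\Phi)=0.
\]
By \eqref{dB} we have $c_j(dw_j)^2=\frac1{4c_j}\bigl(\frac{\pd\Psi}{\pd w_j}\bigr)^2$, and $du_b\,dv_b=\frac{\pd\Psi}{\pd u_b}\frac{\pd\Psi}{\pd v_b}$ when $|u_b|<0$. When $|u_b|=0$ both sides of the last equation vanish, as each has a factor of degree $1$. So \eqref{cmeB} holds. This establishes (c), and proves Theorem \ref{main}.\qed

\end{document}
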